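\documentclass{article}

\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\mc}{\mathcal}
\newcommand{\cc}{\mathsf c}
\newcommand{\one}{\mathbf 1}
\newcommand{\half}{\tfrac12}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\des}{des}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\title{Mixed volumes of matroid and delta-matroid polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G.\ Liu proved that a mixed volume of $n$ hypersimplices counts a set of permutations in $S_n$. We prove the same for any $n$ matroid or delta-matroid polytopes and, using colored permutations, for any $n$ lattice polytopes whose edges are parallel to roots of type $B_n$. The permutations counted are those avoiding an explicit obstruction, and the rule fails as soon as one more edge direction is allowed. For matroids, the inverse descents of these permutations compute lattice point counts, tautological Chern numbers, and matroidal mixed Eulerian numbers. Finally, we obtain an interpretation of the mixed Eulerian numbers of type $D$.
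\end{abstract}

\section{Introduction}

For a matroid $M$ on $[n+1]=\{1,\dots,n+1\}$, the \emph{base polytope} $P(M)$ is the convex hull of the indicator vectors of the bases of $M$. We always forget the last coordinate and regard $P(M)$ as a lattice polytope in $\R^n$. The uniform matroid $U_k$ of rank $k$ on $[n+1]$ gives the \emph{hypersimplex} $\Delta_{k,n}$, and $n!\Vol\Delta_{k,n}$ is the number of permutations in $S_n$ with $k-1$ descents.

For polytopes $P_1,\dots,P_n\subset\R^n$, let $\MV(P_1,\dots,P_n)$ be the coefficient of $\lambda_1\cdots\lambda_n$ in the polynomial $\Vol(\lambda_1P_1+\dots+\lambda_nP_n)$. This is the \emph{mixed volume}, normalized so that $\MV(P,\dots,P)=n!\Vol P$. Postnikov \cite{Post} introduced the \emph{mixed Eulerian numbers}
\[
A_{c_1,\dots,c_n}=\MV(\Delta_{1,n}^{c_1},\dots,\Delta_{n,n}^{c_n}),
\]
where exponents denote repetition, together with their analogues for other root systems. Liu \cite{Liu} proved that $A_{c_1,\dots,c_n}$ counts a recursively defined subset of $S_n$, the $C$-permutations, and gave a similar rule in type $B$.

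These numbers have since been extended in several directions. Nadeau and Tewari \cite{NT} studied a $q$-analogue. Matroidal mixed Eulerian numbers were studied in \cite{BST,KK,LMW}, where they are expressed by recursions, weighted trees and signed sums. For general root systems there are recursions and formulas with rational weights \cite{Cro,Hor,Gui}, and the degenerations of \cite{KSS}, combined with Chevalley's formula, give weighted counts of Bruhat chains. For arbitrary matroid and delta-matroid polytopes there are signed volume formulas \cite{ABD,EFLS} and triangulations \cite{BL,Val}. Volumes are known to count permutations for special classes, such as alcoved polytopes and lattice path matroids \cite{LP,HSVV}. We know of no earlier rule by permutations for arbitrary matroids, even for ordinary volumes, or for type $D$.

Our main result is such a rule. We state it here for matroids $M_1,\dots,M_n$ on $[n+1]$. Fix $w\in S_n$. Call a directed cycle with vertices in $[n]$ \emph{positive} if its smallest vertex $j$ and the vertex $k$ preceding $j$ satisfy $w_j>w_k$, and \emph{negative} otherwise. Choose a nonempty set $V\subset[n]$ and sets $C_j$ with $j\in C_j\subset V$ for $j\in V$, and draw an arc from $j$ to each other element of $C_j$. This choice is a \emph{trap} for $w$ if either
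\begin{itemize}
\item each $C_j$ is a circuit of $M_{w_j}$ and all directed cycles are positive, or
\item each $C_j$ is a cocircuit of $M_{w_j}$ and all directed cycles are negative.
\end{itemize}
We prove that
\begin{equation}\label{introformula}
\MV(P(M_1),\dots,P(M_n))=\#\{w\in S_n : w\text{ has no trap}\}.
\end{equation}
Theorem~\ref{main} extends \eqref{introformula} to all lattice polytopes with edge directions $e_j$ and $e_j\pm e_k$. This covers the weight polytopes of types $A$, $B$, $C$ and $D$. The $C$-permutations arise from the same construction for a different choice of auxiliary data (Proposition~\ref{liu}).

The same permutations carry finer information. Their inverse descents give a subtraction-free formula for the number of lattice points in any Minkowski sum of matroid polytopes (Theorem~\ref{lattice}). They also compute all products of Chern classes of tautological quotient classes of matroids (Theorem~\ref{chern}), and in particular all matroidal mixed Eulerian numbers.

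The proof starts from the mixed cell formula of Huber and Sturmfels \cite{HS}. The new step is to label the mixed cells, with their multiplicities, by permutations, and to show that no label occurs twice. For this we use a standard argument on fixed points of nonexpansive maps (compare \cite{Bru}). The passage from fixed points to traps follows the known dictionary between tropical inequalities and mean payoff games \cite{AGG}, with rapidly decreasing weights as in parity games \cite{Jur}. In Section~\ref{sec:properties}, matching the cells of a subdivision with lattice points is an idea of Postnikov \cite{Post}. Berget and Fink \cite{BF} for pairs of matroids, and Wang \cite{Wang} for tuples, relate the same Chern numbers to bases of diagonal Dilworth truncations. Our contribution there is the description by permutations and descents.

We do not obtain a rule for the five exceptional root systems. Proposition~\ref{sharp} shows that our rule cannot be extended to any further edge direction.

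\section{Classical polytopes and liftings}

Let $[\pm n]=\{\pm1,\dots,\pm n\}$. For $x\in\R^n$ and $j\in[n]$, put $x_{-j}=-x_j$ and $e_{-j}=-e_j$. A \emph{signed set} is a subset $X\subset[\pm n]$ containing no pair $\{j,-j\}$, and $e_X=\sum_{j\in X}e_j$. The support function of a polytope $P$ is $f_P(x)=\max_{z\in P}x\cdot z$, and we write $f_P(X)$ for $f_P(e_X)$. The symbol $\norm{\cdot}$ denotes the maximum norm.

We call a lattice polytope \emph{classical} if each of its edges is parallel to some $e_j$ or $e_j\pm e_k$. These are the lattice $B_n$ generalized permutohedra of \cite{EFLS}. Those with vertices in $\{0,1\}^n$ are the delta-matroid polytopes, and they include every $P(M)$. We need the following form of the greedy algorithm.

\begin{prop}\label{greedy}
Let $P$ be classical, $y\in\R^n$ and $j\in[\pm n]$. Suppose that $y_j>0$ and that $y_k\ne y_j$ for all other $k\in[\pm n]$. Let $X=\{k\in[\pm n]: y_k>y_j\}$. Then every $z\in P$ maximizing $y\cdot z$ has $z_j=f_P(X\cup j)-f_P(X)$.
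\end{prop}

\begin{proof}
The function $f_P$ is linear on each closed chamber of the $B_n$ arrangement. One such chamber contains $e_X$, $e_{X\cup j}$, and $y+\delta e_j$ for all small $\abs\delta$. So $f_P$ has two-sided derivative $f_P(X\cup j)-f_P(X)$ at $y$ in the direction $e_j$, and this derivative is $z_j$.
\end{proof}

A \emph{lifting} of $P$ is a function $F(x)=\max_{p\in\mc A}(p\cdot x+\mu(p))$, where $\mc A\subset\Z^n$ is a finite set with convex hull $P$ and $\mu:\mc A\to\R$. The \emph{cell} $F[x]$ is the convex hull of the points $p$ attaining the maximum. We call $F$ \emph{classical} if all its cells are. For example, if $P$ is classical, then $f_P(x-v)$ is a classical lifting of $P$ for every $v\in\R^n$.

Liftings $F_1,\dots,F_m$ of $P_1,\dots,P_m$ are in \emph{general position} if, for every $x$, the direction spaces of $F_1[x],\dots,F_m[x]$ form a direct sum. The polytopes $\sum\lambda_iF_i[x]$ subdivide $\sum\lambda_iP_i$, and comparing volumes gives the following.

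\begin{prop}[\cite{HS}]\label{cells}
Let $F_1,\dots,F_n$ be liftings of $P_1,\dots,P_n$ in general position. There are finitely many $x$ for which no $F_i[x]$ is a point. At each such $x$ the cells $F_i[x]$ are segments, with linearly independent edge vectors $u_i(x)$, and
\[
\MV(P_1,\dots,P_n)=\sum_x\abs{\det(u_1(x),\dots,u_n(x))}.
\]
\end{prop}

Throughout, $b=(\epsilon,\epsilon^2,\dots,\epsilon^n)$, where $\epsilon>0$ is transcendental and sufficiently small in terms of $n$ and the number $m$ of polytopes considered. In particular $m\epsilon<\half$.

\begin{prop}\label{generic}
If $F_1,\dots,F_m$ are liftings with rational coefficients, then the liftings $x\mapsto F_i(x-ib)$ are in general position.
\end{prop}

\begin{proof}
Fix $x$. For each $i$, choose a basis of the direction space of $F_i[x-ib]$ consisting of differences of vertices. Each vector $u$ in this basis has $u\cdot(x-ib)\in\Q$. Suppose that these vectors together are dependent, and take a minimal rational dependence $\sum\gamma_su_s=0$, where $u_s$ belongs to basis $i_s$. Then $(\sum\gamma_si_su_s)\cdot b\in\Q$, so $\sum\gamma_si_su_s=0$. By minimality all $i_s$ are equal, which is impossible.
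\end{proof}

The next proposition describes when a cell crosses a given level.

\begin{prop}\label{threshold}
Let $F$ be a classical lifting of $P$. Let $j\in[\pm n]$ and $h\in\Z+\half$ be such that the hyperplane $z_j=h$ meets $P$. There is a function $g:\R^n\to\R$, independent of $x_j$, such that $F[x]$ lies in $z_j<h$, meets $z_j=h$, or lies in $z_j>h$ according as $x_j<g(x)$, $x_j=g(x)$, or $x_j>g(x)$. Moreover, $\abs{g(x)-g(y)}\le\norm{x-y}$.
\end{prop}

We call $g$ the \emph{threshold} of $F$ at $(j,h)$. The threshold at $(-j,-h)$ is $-g$.

\begin{proof}
The first assertion holds for the continuous function
\[
g(x)=\min_{p_j>h}\ \max_{q_j<h}\ \frac{\mu(q)-\mu(p)+\sum_{k\in[n],\,k\ne\abs j}(q_k-p_k)x_k}{p_j-q_j},
\]
where $p,q\in\mc A$. If $x_j=g(x)$, then $F[x]$ has an edge $[q,p]$ with $q_j<h<p_j$, and $g(x)$ equals the fraction above for this pair. As the edge is parallel to $e_j$ or $e_j\pm e_k$, that fraction is a constant or a constant plus $\pm x_k$. So $g$ is a continuous selection from finitely many affine functions with Lipschitz constant at most $1$, which gives the second assertion.
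\end{proof}

Finally, we record two consequences of Brouwer's theorem. A map $G:\R^n\to\R^n$ is \emph{nonexpansive} if $\norm{G(x)-G(y)}\le\norm{x-y}$ for all $x,y$.

\begin{prop}\label{fixed}
Let $G:\R^n\to\R^n$ be nonexpansive.
\begin{enumerate}
\item[(a)] If $G$ has finitely many fixed points, then it has at most one.
\item[(b)] If $G$ has no fixed point, then there are $x\in\R^n$, $\theta\ge0$ and a nonempty signed set $V$ such that
\[
G_j(x)\ge x_j>\theta+1\quad(j\in V),\qquad G_j(x)\le x_j\le\theta\quad(j\in[\pm n]\setminus V).
\]
\end{enumerate}
\end{prop}

\begin{proof}
(a) Otherwise, choose distinct fixed points $x,y$ at minimum distance $d$. The points within distance $d/2$ of both form a nonempty compact convex set which $G$ maps into itself. It contains a fixed point, contradicting the choice of $x,y$.

(b) Let $N=n+2$. Compose $G$ with the map truncating each coordinate to $[-N,N]$, and let $x$ be a fixed point of the composition. For $j\in[\pm n]$ we have $G_j(x)\ge x_j$ if $x_j>-N$, and $G_j(x)\le x_j$ if $x_j<N$. Since $G(x)\ne x$, some $x_j$ equals $N$. Choose $\theta\in\{0,\dots,n\}$ so that no $\abs{x_k}$ lies in $(\theta,\theta+1]$, and put $V=\{j:x_j>\theta+1\}$.
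\end{proof}

\section{The main theorem}

\subsection{Free permutations}

Let $P_1,\dots,P_n\subset\R^n$ be lattice polytopes. A \emph{colored permutation} is a pair $(w,h)$ with $w\in S_n$ and $h\in(\Z+\half)^n$. We think of $w$ as placing the polytope $P_{w_j}$ at position $j$, and we put $w_{-j}=w_j$ and $h_{-j}=-h_j$.

Let $j\in[\pm n]$, and let $X$ be a signed set not containing $j$ or $-j$. We say that $X$ \emph{blocks} $j$ if
\[
f_{P_{w_j}}(X\cup j)-f_{P_{w_j}}(X)<h_j.
\]
Consider a directed cycle whose vertices form a signed set. Let $j$ be its vertex of least absolute value, and let $k$ be the vertex preceding $j$. The cycle is \emph{positive} if $j(w_j-w_k)>0$, and \emph{negative} otherwise. Negating all vertices reverses the sign of a cycle.

A \emph{trap} for $(w,h)$ consists of a nonempty signed set $V$ and sets $X_j\subset V\setminus j$, for $j\in V$, such that
\begin{itemize}
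\item $X_j$ blocks $j$ for every $j\in V$, and
\item in the digraph with arcs $j\to k$ for $k\in X_j$, every directed cycle is positive.
\end{itemize}
We call $(w,h)$ \emph{free} if it has no trap.

The empty set blocks $j$ or $-j$ exactly when the hyperplane $z_j=h_j$ misses $P_{w_j}$, and in that case there is a one-element trap. So there are finitely many free colored permutations. If all $P_i$ lie in $[0,1]^n$, then all colors must equal $\half$, and we speak simply of \emph{free permutations}.

\begin{exam}\label{exammatroid}
Let $P_i=P(M_i)$. For a signed set $X$, put $X^+=X\cap[n]$ and $X^-=(-X)\cap[n]$. Then
\[
f_{P(M)}(X)=\rk X^++\rk([n+1]\setminus X^-)-\rk M.
\]
So for $j\in[n]$, the set $X$ blocks $j$ if and only if $X^+\cup j$ contains a circuit of $M_{w_j}$ through $j$. It blocks $-j$ if and only if $X^-\cup j$ contains a cocircuit through $j$. After shrinking the sets $X_j$ in a trap to minimal blocking sets, every arc joins elements of the same sign, so we may keep the elements of one sign only. Hence $w$ is free if and only if it has no \emph{circuit trap} and no \emph{cocircuit trap}, these being the two kinds described in the introduction.
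\end{exam}

\begin{exam}
Take the matroids $(U_1^k,U_n^{n-k})$. A circuit trap can only use positions holding the values $1,\dots,k$, and exists if and only if two of these values form an inversion. Cocircuit traps behave dually. So $w$ is free if and only if $1,\dots,k$ appear in increasing order and $k+1,\dots,n$ in decreasing order. There are $\binom nk$ such permutations.
\end{exam}

\begin{exam}\label{examfour}
Take $n=4$ and four copies of $U_2$. The identity has a cocircuit trap. The ten permutations with a decreasing subsequence of length three have circuit traps on three positions. The permutation $3412$ has the circuit trap $1,2\to3,4$ and $3,4\to1,2$. The permutation $2413$ has the circuit trap $1\to2,3$;\ $2\to3,4$;\ $3\to1,2$;\ $4\to2,3$. This leaves $11=4!\Vol\Delta_{2,4}$ permutations.
\end{exam}

\begin{thm}\label{main}
For classical polytopes $P_1,\dots,P_n\subset\R^n$, the number of free colored permutations is $\MV(P_1,\dots,P_n)$.
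\end{thm}

By Example~\ref{exammatroid}, this contains \eqref{introformula}. The proof has two steps, and the first works for any liftings in general position. Given liftings $F_1,\dots,F_n$, call $x$ a \emph{solution} for $(w,h)$ if $F_{w_j}[x]$ meets the hyperplane $z_j=h_j$ for every $j\in[n]$. Call $(w,h)$ \emph{solvable} if it has a solution.

\begin{prop}\label{solvable}
Let $F_1,\dots,F_n$ be classical liftings of $P_1,\dots,P_n$ in general position. Every colored permutation has at most one solution, and the number of solvable ones is $\MV(P_1,\dots,P_n)$.
\end{prop}

\begin{proof}
A cell meeting a half-integer level is not a point. So every solution is one of the finitely many points $x$ of Proposition~\ref{cells}. Fix such an $x$, and let $(u_{ij})$ be the matrix with rows $u_i(x)$. The segment $F_i[x]$ meets exactly $\abs{u_{ij}}$ of the hyperplanes $z_j=h_j$. Hence $x$ is a solution for exactly
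\[
\sum_{w\in S_n}\prod_j\abs{u_{w_j,j}}
\]
colored permutations.

We claim that this number is $\abs{\det(u_{ij})}$, that is, that all nonzero terms of the determinant have the same sign. It suffices to compare two nonzero terms differing by one cycle, which involves a set $I$ of rows and a set $J$ of columns. Each row in $I$ has two nonzero entries in the columns $J$. As the liftings are classical, these entries have equal absolute value and the row has no others. So the matrix is block triangular, and its $I\times J$ block is nonsingular. The determinant of this block has exactly two nonzero terms, of equal absolute value. They do not cancel, so they are equal. This proves the claim.

By Proposition~\ref{cells}, the number of triples $(x,w,h)$ with $x$ a solution for $(w,h)$ is therefore $\MV(P_1,\dots,P_n)$. Now fix a solvable $(w,h)$, and let $G_j$ be the threshold of $F_{w_j}$ at $(j,h_j)$. By Proposition~\ref{threshold}, the map $G=(G_1,\dots,G_n)$ is nonexpansive and its fixed points are the solutions for $(w,h)$. By Proposition~\ref{fixed}(a), there is only one.
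\end{proof}

For the second step we relate thresholds to blocking.

\begin{prop}\label{blocking}
Suppose that $P_{w_j}$ is classical and meets $z_j=h_j$, and let $g_j$ be the threshold of $f_{P_{w_j}}$ at $(j,h_j)$. Let $y\in\R^n$.
\begin{enumerate}
\item[(a)] If $X$ blocks $j$, then $X\ne\emptyset$ and $g_j(y)\ge\min_{k\in X}y_k$.
\item[(b)] If $g_j(y)>0$, then $\{k\ne\pm j: y_k\ge g_j(y)\}$ blocks $j$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) We have already seen that $X\neq\emptyset$. Let $t=\min_{k\in X}y_k$, let $\delta>0$, and let $N$ be large. Obtain $y'$ from $y+Ne_X$ by changing coordinate $j$ to $t+N-\delta$. By Proposition~\ref{greedy}, the face of $P_{w_j}$ maximizing $y'$ lies in $z_j<h_j$. Hence
\[
t+N-\delta<g_j(y')=g_j(y+Ne_X)\le g_j(y)+N.
\]
Now let $\delta\to0$.

(b) Change $y_j$ to a number slightly below $g_j(y)$. The face maximizing the new vector lies in $z_j<h_j$, and Proposition~\ref{greedy} gives the claim.
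\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $F_i(x)=f_{P_i}(x-ib)$. By Propositions~\ref{generic} and~\ref{solvable}, it suffices to show that $(w,h)$ is solvable if and only if it is free. If some hyperplane $z_j=h_j$ misses $P_{w_j}$, it is neither. Otherwise its solutions are the fixed points of the nonexpansive map given by
\[
G_j(x)=w_jb_j+g_j(x-w_jb),\qquad j\in[\pm n].
\]
Give an arc $j\to k$ the \emph{weight} $w_j(b_j-b_k)$. If $j'$ denotes the vertex preceding $j$ on a cycle, the total weight of the cycle is
\begin{equation}\label{weight}
\sum_j b_j(w_j-w_{j'}).
\end{equation}
The term with $\abs j$ least dominates this sum. So positive cycles have positive weight and negative cycles have negative weight.

Suppose that $x$ is a solution and that there is a trap. By Proposition~\ref{blocking}(a), each $j\in V$ has an arc to some $k\in X_j$ with $x_j-w_jb_j\ge x_k-w_jb_k$. This arc has weight at most $x_j-x_k$. Following such arcs, we find a cycle of weight at most $0$, a contradiction.

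Conversely, suppose that there is no solution, and take $x,\theta,V$ from Proposition~\ref{fixed}(b). For $j\in V$ we have $g_j(x-w_jb)\ge x_j-w_jb_j>0$. By Proposition~\ref{blocking}(b), the set
\[
X_j=\{k\ne\pm j: x_k-w_jb_k\ge g_j(x-w_jb)\}
\]
blocks $j$. Each $k\in X_j$ satisfies $x_k\ge x_j-w_j(b_j-b_k)>\theta$. Thus $k\in V$, and the arc $j\to k$ has weight at least $x_j-x_k$. So every cycle has nonnegative weight and is therefore positive. We have found a trap.
\end{proof}

\subsection{Comparison with $C$-permutations}

Let $k_1\le\dots\le k_n$ be the list in which $k$ occurs $c_k$ times. Liu's definition \cite{Liu} can be phrased as follows. Given $w\in S_n$, put $\rho_1(s)=k_s$ for $s\in[n]$. For $s\in\{w_{j+1},\dots,w_n\}$, put
\[
\rho_{j+1}(s)=\begin{cases}
\rho_j(s)-1&\text{if $\rho_j(s)>\rho_j(w_j)$, or if $\rho_j(s)=\rho_j(w_j)$ and $s<w_j$,}\\
\rho_j(s)&\text{otherwise.}
\end{cases}
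\]
Then $w$ is a \emph{$C$-permutation} if $1\le\rho_j(s)\le n+1-j$ whenever $\rho_j(s)$ is defined. In general these are not the free permutations. For instance, $3412$ is a $C$-permutation in Example~\ref{examfour}. However, both sets are instances of Proposition~\ref{solvable}.

For $z\in\{0,1\}^{n+1}$, let $r_j(z)=z_j+\dots+z_{n+1}$. Choose rational numbers $q_j$ with $nb_j<q_j<2nb_j$, and define a lifting of $\Delta_{k_s,n}$ by
\begin{equation}\label{liulift}
F_s(x)=\max_{r_1(z)=k_s}\ \sum_{j=1}^n z_j\bigl(x_j+q_jr_j(z)-sb_j\bigr).
\end{equation}

\begin{prop}\label{liu}
The liftings \eqref{liulift} are classical and in general position, and their solvable permutations are the $C$-permutations.
\end{prop}

\begin{proof}
General position follows from Proposition~\ref{generic}. With $q_{n+1}=0$ we have
\[
\sum_{j=1}^n q_jz_jr_j=q_1\binom{k_s+1}2-\sum_{j=2}^{n+1}(q_{j-1}-q_j)\binom{r_j+1}2.
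\]
This is a sum of concave functions of coordinate sums over a chain of sets. Such a function is $M$-concave \cite[Chapter~6]{Mur}, which means that the cells of $F_s$ are matroid polytopes.

Let $w$ be a $C$-permutation. Put $\xi_j=w_jb_j-q_j\rho_j(w_j)$, and let $K$ be the box $\abs{x_j-\xi_j}\le b_j/2$, $j\in[n]$. Fix $x\in K$ and $s=w_j$. The $l$-th summand in \eqref{liulift} is $O(\epsilon^l)$. If $l<j$ and $r_l(z)=\rho_l(s)$, then the coefficient of $z_l$ has absolute value at least $b_l/2$, and it is positive exactly when $\rho_{l+1}(s)=\rho_l(s)-1$. Both values of $z_l$ are feasible, because $1\le\rho_l(s)\le n+1-l$. By induction on $l$, every maximizer has $r_l(z)=\rho_l(s)$ for $l\le j$. The coefficient of $z_j$ is then $x_j-\xi_j$. So all maximizers have $z_j=1$ when $x_j=\xi_j+b_j/2$, and $z_j=0$ when $x_j=\xi_j-b_j/2$.

Hence the threshold map $G$ sends $K$ into itself, and $w$ is solvable by Brouwer's theorem. By Liu's theorem and Proposition~\ref{solvable}, both sets of permutations have $A_{c_1,\dots,c_n}$ elements, so they coincide.
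\end{proof}

\subsection{Other edge directions}

\begin{prop}\label{sharp}
Let $u\in\Z^n$ be a primitive vector such that $[0,u]$ is not classical. Then the conclusion of Theorem~\ref{main} fails for some list of segments, each of which is classical or equal to $[0,u]$.
\end{prop}

\begin{proof}
The argument does not depend on the order or the signs of the coordinates. So we may assume that either $u_1>u_2>0$ or $u_1=u_2=u_3=1$. We only need to consider colored permutations without one-element traps.

In the first case, take $P_1=P_2=[0,u]$ and $P_j=[0,e_j]$ for $j\ge3$. The mixed volume is $0$. For $j\ge3$ we must have $w_j=j$ and $h_j=\half$, and then $\pm j$ is never blocked. On signed subsets of $\{\pm1,\pm2\}$, the support function of $[0,u]$ agrees with that of the classical parallelogram $R=[0,(u_1-u_2)e_1]+[0,u_2(e_1+e_2)]$. So the number of free colored permutations is $\MV(R,R,P_3,\dots,P_n)>0$.

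In the second case, take $P_1=[0,u]$, $P_2=[0,e_1+e_2]$, $P_3=[0,e_2+e_3]$, and $P_j=[0,e_j]$ for $j\ge4$. The mixed volume is $1$. All colors must be $\half$, and $w_1w_2w_3$ must be $123$, $213$ or $231$. In each case there are two positions $j,k$ such that the edge vectors of both $P_{w_j}$ and $P_{w_k}$ equal $1$ in both coordinates $j$ and $k$. Then the two elements of $\{j,-k\}$ block each other, and so do those of $\{-j,k\}$. One of these two cycles is positive, so no colored permutation is free.
\end{proof}

\section{Properties of free permutations}\label{sec:properties}

Let $M_1,\dots,M_m$ be matroids on $[n+1]$, and let $a=(a_1,\dots,a_m)$ be a sequence of nonnegative integers with sum $n$. Let $\mc F_a$ be the set of permutations which are free for the list $(M_1^{a_1},\dots,M_m^{a_m})$. Cut $[n]$ into consecutive intervals $I_1,\dots,I_m$ of sizes $a_1,\dots,a_m$. For $w\in S_n$, let $d_i(w)$ be the number of $v$ such that $v,v+1\in I_i$ and $v+1$ appears before $v$ in $w$.

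Berget, Eur, Spink and Tseng \cite{BEST} attach to a matroid $M$ a tautological quotient class $\mc Q_M$ on the permutohedral variety. We write $\cc_k(\mc Q_M)$ for its Chern classes, which are described combinatorially in Section~\ref{proofchern}.

\begin{thm}\label{chern}
We have
\[
\int\cc_{a_1}(\mc Q_{M_1})\cdots\cc_{a_m}(\mc Q_{M_m})=\#\{w\in\mc F_a: d_1(w)=\dots=d_m(w)=0\}.
\]
\end{thm}

By inclusion-exclusion, prescribing the descent set of $w^{-1}$ inside each $I_i$ gives the degree of the corresponding product of ribbon Schur classes. For ribbon shapes, this answers the question in \cite{BEST} asking for interpretations of products of Schur classes. On the positivity of general Schur classes, see \cite{LS}.

If $M$ is loopless of rank $r+1$, then $\cc_{n-r}(\mc Q_M)$ is its Bergman class \cite[Theorem~7.6]{BEST}. The matroidal mixed Eulerian number $A_{c_1,\dots,c_n}(M)$ of \cite{KK}, where $c_1+\dots+c_n=r$, is the degree of the product of this class with $\prod_k\cc_1(\mc Q_{U_k})^{c_k}$. Hence we obtain the following.

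\begin{cor}
The number $A_{c_1,\dots,c_n}(M)$ counts the permutations which are free for the list $(M^{n-r},U_1^{c_1},\dots,U_n^{c_n})$ and in which $1,\dots,n-r$ appear in increasing order.
\end{cor}

For a polytope $P\subset\R^n$, let $P^\flat$ be the set of points $z$ such that $z+\delta\one\in P$ for all sufficiently small $\delta>0$, where $\one=(1,\dots,1)$.

\begin{thm}\label{lattice}
Let $\lambda_1,\dots,\lambda_m$ be nonnegative integers and $P=\sum\lambda_iP(M_i)$. Then
\[
\#(P^\flat\cap\Z^n)=\sum_a\sum_{w\in\mc F_a}\prod_{i=1}^m\binom{\lambda_i+a_i-1-d_i(w)}{a_i}.
\]
Moreover, $P\cap\Z^n=(P+\Delta_{1,n})^\flat\cap\Z^n$, so the same formula counts all lattice points of $P$ after $U_1$ is added to the list with coefficient $1$.
\end{thm}

Taking $M_k=U_k$ gives a count of the lattice points of any lattice permutohedron, whose top degree terms are the mixed Eulerian numbers. Taking $m=1$ gives the following.

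\begin{cor}
Let $\mc F$ be the set of free permutations for $n$ copies of a matroid $M$. Then
\[
\sum_{\lambda\ge0}\#\bigl((\lambda P(M))^\flat\cap\Z^n\bigr)\,t^\lambda=\frac{\sum_{w\in\mc F}t^{1+\des(w^{-1})}}{(1-t)^{n+1}}.
\]
\end{cor}

We do not know a statistic on $\mc F$ which gives the $h^*$-polynomial of the closed polytope $P(M)$.

\subsection{Proof of Theorem~\ref{chern}}\label{proofchern}

For $y\in\R^n$, put $y_{n+1}=0$, and let $M^y$ be the matroid whose bases are the $y$-maximal bases of $M$. Call a matroid \emph{thin} if each of its connected components has rank at most $1$. By \cite[Proposition~7.4]{BEST}, the Minkowski weight of $\cc_k(\mc Q_M)$ is the closure of
\[
\{y: M^y\text{ is thin and }\dim P(M^y)=k\},
\]
with weight $1$ on every maximal cone.

For $x\in\R^n$, write $y^i=x-ib$ and $N_i=M_i^{y^i}$. By Proposition~\ref{generic}, the direction spaces of the $P(N_i)$ form a direct sum. Suppose that this sum is $\R^n$, which happens for finitely many $x$. The direction space of $P(N_i)$ is spanned by the vectors $e_j-e_k$ with $j,k$ in the same component of $N_i$, where $e_{n+1}=0$. So the incidence graph between $[n+1]$ and the components of the $N_i$ having at least two elements is a tree. Root this tree at $n+1$. Each of these components then has one \emph{parent} element, its other elements are its \emph{children}, and each $j\in[n]$ is a child of exactly one component. The \emph{word} of $x$ is $\phi\in[m]^n$, where $\phi_j=i$ if that component belongs to $N_i$. The letter $i$ occurs $\dim P(N_i)$ times. If all $N_i$ are thin, we call $x$ a \emph{thin point}.

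Translate the $i$-th Minkowski weight by $ib$. By general position the translates meet transversally, and all intersection multiplicities are $1$ because the vectors $e_j-e_k$ form a totally unimodular system. By the displacement rule (\cite{FS}, \cite[Section~3.6]{MS}), the degree in Theorem~\ref{chern} is the number of thin points whose word has $a_i$ letters $i$ for each $i$.

The \emph{standardization} $\st(\phi)\in S_n$ of such a word is obtained by replacing the letters $i$, from left to right, with the elements of $I_i$ in increasing order. This is a bijection onto the permutations with all $d_i=0$. So it remains to prove the following.

\begin{prop}\label{words}
Let $\phi$ have $a_i$ letters $i$ for each $i$. There is exactly one thin point with word $\phi$ if $\st(\phi)\in\mc F_a$, and there is none otherwise.
\end{prop}

\begin{proof}
Let $w=\st(\phi)$ and $J_i=\{j:\phi_j=i\}$. The matroid at position $j$ is $M_{\phi_j}$. Give an arc $j\to k$ the weight $\phi_j(b_j-b_k)$. For $j<k$ we have $w_j>w_k$ if and only if $\phi_j>\phi_k$. So the analogue of \eqref{weight} shows that a cycle of weight at most $0$ is negative, and that a cycle of weight at least $0$ is positive if each of its arcs joins different letters. In particular, for any $x$:
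\begin{enumerate}
\item[(i)] if $y^{\phi_j}_k\le y^{\phi_j}_j$ for each arc $j\to k$ of a cycle, then the cycle is negative;
\item[(ii)] if $y^{\phi_j}_k\ge y^{\phi_j}_j$ and $\phi_k\ne\phi_j$ for each arc $j\to k$ of a cycle, then the cycle is positive.
\end{enumerate}

At a thin point with word $\phi$, the parents and coloops of $N_i$ form a basis disjoint from $J_i$, and no element of $J_i$ is a loop. So there is no such point if $J_i$ contains a loop or a cocircuit of $M_i$. In these cases $w$ has a trap. A loop is a circuit trap by itself. A cocircuit $D\subset J_i$ gives a cocircuit trap with $V=D$ and all $C_j=D$, since $w$ is increasing on $J_i$. From now on we exclude these cases.

For $j\in J_i$, let $g_j(y)$ be the largest $t$ such that $\{k\notin J_i:y_k\ge t\}$ spans $j$ in $M_i$. Then
\begin{equation}\label{minmax}
g_j(y)=\max_C\min_{k\in C\setminus j}y_k=\min_D\max_{k\in D\setminus J_i}y_k,
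\end{equation}
where $C$ runs over the circuits of $M_i$ with $C\cap J_i=\{j\}$, and $D$ over the cocircuits of $M_i$ containing $j$. Define a nonexpansive map $G$ by $G_j(x)=ib_j+g_j(y^i)$ for $j\in J_i$.

\emph{The fixed points of $G$ are the thin points with word $\phi$.} Let $B_i$ be $y^i$-maximal among the bases of $M_i$ disjoint from $J_i$. For $j\in J_i$, the number $g_j(y^i)$ is the least weight of an element of $B_i$ in the fundamental circuit of $j$. So $G(x)=x$ if and only if, for each $i$, the set $B_i$ is a basis of $N_i$ and each $j\in J_i$ can be exchanged in $N_i$ with some $k(j)\in B_i$. This holds at a thin point with word $\phi$.

Conversely, suppose that it holds. Then $P(N_i)$ has the $a_i$ independent edge directions $e_j-e_{k(j)}$, and by general position these span its direction space. So the components of $N_i$ are those of the graph with edges $\{j,k(j)\}$, $j\in J_i$. Each contains at most one element of $B_i$, so $N_i$ is thin. The $n$ arcs $j\to k(j)$ form a spanning tree of $[n+1]$ with one arc leaving each $j\in[n]$. They therefore point towards $n+1$, and the word of $x$ is $\phi$. In particular $G$ has at most one fixed point, by Proposition~\ref{fixed}(a).

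\emph{If $G$ has a fixed point $x$, then $w$ is free.} Let $j\in J_i$. Since $j$ lies in a $y^i$-maximal basis, every circuit of $M_i$ through $j$ contains some $k\ne j$ with $y^i_k\le y^i_j$. By (i), a circuit trap would contain a negative cycle. By \eqref{minmax}, every cocircuit through $j$ contains some $k\notin J_i$ with $y^i_k\ge y^i_j$. By (ii), a cocircuit trap would contain a positive cycle.

\emph{If $G$ has no fixed point, then $w$ has a trap.} Take $x,\theta,V$ from Proposition~\ref{fixed}(b). Suppose first that $V^+\ne\emptyset$. For $j\in V^+\cap J_i$, choose a circuit $C_j$ attaining the maximum in \eqref{minmax} at $y^i$. Each $k\in C_j\setminus j$ has $y^i_k\ge y^i_j>0$. So $k\ne n+1$ and $x_k>\theta$, that is, $k\in V^+$. By (ii), these circuits form a trap on $V^+$.

Otherwise $V^-\ne\emptyset$. Put $\bar x=G(x)$ and $\bar y^i=\bar x-ib$. We have $\bar x_k\le x_k<-\theta-1$ for $k\in V^-$, and $\bar x_k\ge x_k\ge-\theta$ for all other $k\in[n]$. For $j\in V^-\cap J_i$, choose a cocircuit $D_j$ attaining the minimum in \eqref{minmax} at $y^i$, so that
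\[
\max_{k\in D_j\setminus J_i}y^i_k=g_j(y^i)=\bar y^i_j<0.
\]
If $k\in D_j\setminus J_i$, it follows that $k\ne n+1$ and $x_k<-\theta$. So $k\in V^-$ and $\bar y^i_k\le y^i_k\le\bar y^i_j$. If $k\in D_j\cap J_i$, then using $D_j$ in \eqref{minmax} for $k$ gives $\bar y^i_k=g_k(y^i)\le\bar y^i_j$. So $\bar x_k<-\theta$, and again $k\in V^-$. By (i) applied to $\bar x$, the cocircuits $D_j$ form a trap on $V^-$.
\end{proof}

\subsection{Proof of Theorem~\ref{lattice}}

First suppose that all $\lambda_i=1$. The polytopes $R=\sum_iP(N_i)$, for $x\in\R^n$, subdivide $P$. Those of dimension less than $n$ lie in hyperplanes with normal vectors $e_X$, where $\emptyset\ne X\subset[n]$, and none of these hyperplanes is parallel to $\one$. So $P^\flat$ is the disjoint union of the sets $R^\flat$ with $\dim R=n$.

Fix such an $R$, and consider the rooted tree of Section~\ref{proofchern}. Up to a lattice translation, $R$ is the direct sum of the base polytopes of the components $L$ in this tree. By total unimodularity, each lattice point $z$ of $R$ corresponds to a unique choice of vertices $z_L$ of these polytopes. Writing each $e_j$ as a sum along the path from $j$ to the root, we get $\one=\sum_L\xi_L$, where $\xi_L$ is a positive combination of the vectors $e_j-e_k$ with $k$ the parent of $L$ and $j$ running over all its children.

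Now $z\in R^\flat$ if and only if each $z_L+\delta\xi_L$ lies in the base polytope of $L$ for small $\delta>0$. This forces $z_L$ to vanish at all children. As $L$ is connected, it must then have rank $1$, and $z_L$ must be the indicator vector of the parent. Conversely, this choice works when $L$ has rank $1$. So $R^\flat$ contains one lattice point if $x$ is thin and none otherwise. By Proposition~\ref{words}, the lattice points of $P^\flat$ are in bijection with the words whose standardization is free.

For general $\lambda$, apply this to the list in which $M_i$ is repeated $\lambda_i$ times. Group the words by their standardization $w$ and by the numbers $a_i$ of letters belonging to copies of $M_i$. The pairs that occur have $w\in\mc F_a$. A word with given $(a,w)$ amounts to a choice, for each $i$, of a weakly increasing sequence of length $a_i$ in $[\lambda_i]$ which increases strictly at $d_i(w)$ prescribed places. There are $\binom{\lambda_i+a_i-1-d_i(w)}{a_i}$ such sequences, and the formula follows.

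Finally, $P$ is defined by the inequalities $-f_P(-X)\le e_X\cdot z\le f_P(X)$ for $\emptyset\ne X\subset[n]$. Adding $\Delta_{1,n}$ raises each upper bound by $1$ and leaves the lower bounds unchanged. Applying $\flat$ then makes the upper bounds strict. The lattice points satisfying the resulting inequalities are those of $P$. \qed

\section{Type $D$ mixed Eulerian numbers}

Let $n\ge4$. Let $\Gamma_{k,n}$ be the convex hull of the vectors $e_X$, where $X$ runs over the signed sets of size $k$. Liu's type $B$ numbers are $B_{c_1,\dots,c_n}=\MV(\Gamma_{1,n}^{c_1},\dots,\Gamma_{n,n}^{c_n})$. For $\eta\in\{0,1\}$, let $H_\eta$ be the convex hull of the vectors in $\{0,1\}^n$ whose number of zeros is congruent to $\eta$ modulo $2$. Up to translation, the fundamental weight polytopes of $D_n$ are $\Gamma_{1,n},\dots,\Gamma_{n-2,n},H_1,H_0$. All of them are classical. Since the root lattice has index $2$ in $\Z^n$, the mixed Eulerian numbers of type $D$ are
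\[
D_{c_1,\dots,c_n}=\half\MV(\Gamma_{1,n}^{c_1},\dots,\Gamma_{n-2,n}^{c_{n-2}},H_1^{c_{n-1}},H_0^{c_n}).
\]

As before, let $k_1\le\dots\le k_n$ be the list in which $k$ occurs $c_k$ times. Given $w\in S_n$, call a position $j$ \emph{ordinary} if $k_{w_j}\le n-2$, and \emph{spin} otherwise.

\begin{thm}\label{typeD}
The number $2D_{c_1,\dots,c_n}$ counts the permutations $w\in S_n$, with a sign chosen at each ordinary position, for which there is no digraph on a nonempty signed set $V$ with the following properties:
\begin{enumerate}
\item[(a)] Every directed cycle is positive.
\item[(b)] If $j\in V$ and $\abs j$ is ordinary, then $j$ has the chosen sign and outdegree $k_{w_j}$.
\item[(c)] If $j\in V$ and $\abs j$ is spin, then $j$ has outdegree $n-1$, and the number of negative elements of $V$ is odd if $k_{w_j}=n$ and even if $k_{w_j}=n-1$.
\end{enumerate}
Here digraphs have no loops or repeated arcs.
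\end{thm}

\begin{proof}
We have $f_{\Gamma_{k,n}}(X)=\min(\abs X,k)$. So the color at an ordinary position must be $\pm\half$, which we record as a sign, and $X$ blocks $j$ if and only if $h_j=\half$ and $\abs X\ge k_{w_j}$.

The color at a spin position must be $\half$. We have $f_{H_\eta}(X)=\abs{X^+}$, except that this value drops by $1$ when $\abs X=n$ and $\abs{X^-}\not\equiv\eta\pmod 2$. So $X$ blocks $j$ if and only if $X\cup j$ is such an exceptional set. The digraphs in the statement are therefore the traps with minimal blocking sets, and Theorem~\ref{main} applies.
\end{proof}

In the same way, $B_{c_1,\dots,c_n}$ counts the signed permutations admitting no digraph with properties (a) and (b), when every position is treated as ordinary.

\begin{exam}
Let $c_n=n$. A trap is then a complete digraph on a signed set of size $n$ with an odd number of negative elements. Its cycles are all positive if and only if, for each $j<n$, the entry $w_j$ is the largest of $w_j,\dots,w_n$ when $j\in V$, and the smallest when $-j\in V$. The sign at position $n$ can be used to fix the parity. So exactly $2^{n-1}$ permutations have traps, and $2D_{0,\dots,0,n}=n!-2^{n-1}$.
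\end{exam}

\begin{cor}
Suppose that $c_{n-1}$ and $c_n$ are both positive, and let $s=c_{n-1}+c_n$. Then
\[
D_{c_1,\dots,c_n}=2^{-s-1}B_{c_1,\dots,c_{n-2},0,s}.
\]
\end{cor}

\begin{proof}
A trap containing a spin position contains all positions, and then the parity conditions in (c) conflict. So traps use only ordinary positions. The same is true if $H_0$ and $H_1$ are replaced by $[0,1]^n$, for which nothing is blocked. By Theorem~\ref{main}, this replacement preserves the mixed volume. Since $[0,1]^n$ is a translate of $\half\Gamma_{n,n}$, the result follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGG} M.~Akian, S.~Gaubert, A.~Guterman, Tropical polyhedra are equivalent to mean payoff games, \emph{Internat. J. Algebra Comput.} 22 (2012).

\bibitem{ABD} F.~Ardila, C.~Benedetti, J.~Doker, Matroid polytopes and their volumes, \emph{Discrete Comput. Geom.} 43 (2010), 841--854.

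\bibitem{BL} S.~Backman, G.~Liu, A regular unimodular triangulation of the matroid base polytope, arXiv:2309.10229.

\bibitem{BEST} A.~Berget, C.~Eur, H.~Spink, D.~Tseng, Tautological classes of matroids, \emph{Invent. Math.} 233 (2023); arXiv:2103.08021.

\bibitem{BF} A.~Berget, A.~Fink, The external activity complex of a pair of matroids, arXiv:2412.11759.

\bibitem{BST} A.~Berget, H.~Spink, D.~Tseng, Log-concavity of matroid $h$-vectors and mixed Eulerian numbers, \emph{Duke Math. J.} 172 (2023).

\bibitem{Bru} R.~E.~Bruck, Properties of fixed-point sets of nonexpansive mappings in Banach spaces, \emph{Trans. Amer. Math. Soc.} 179 (1973), 251--262.

\bibitem{Cro} D.~Croitoru, \emph{Mixed volumes of hypersimplices, root systems and shifted Young tableaux}, Ph.D. thesis, MIT, 2010.

\bibitem{EFLS} C.~Eur, A.~Fink, M.~Larson, H.~Spink, Signed permutohedra, delta-matroids, and beyond, arXiv:2209.06752.

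\bibitem{FS} W.~Fulton, B.~Sturmfels, Intersection theory on toric varieties, \emph{Topology} 36 (1997), 335--353.

\bibitem{Gui} T.~Gui, Y.~Jia, X.~Yu, Z.~Zhang, Y.~Zhu, Structure constants of Peterson Schubert calculus, arXiv:2508.05457.

\bibitem{HSVV} J.~P.~Hamre, B.~Schr\"oter, L.~Vecchi, E.~Verkama, Chow classes of matroids and standard Young tableaux, arXiv:2511.01711.

\bibitem{Hor} T.~Horiguchi, Mixed Eulerian numbers and Peterson Schubert calculus, arXiv:2104.14083.

\bibitem{HS} B.~Huber, B.~Sturmfels, A polyhedral method for solving sparse polynomial systems, \emph{Math. Comp.} 64 (1995), 1541--1555.

\bibitem{Jur} M.~Jurdzi\'nski, Deciding the winner in parity games is in UP $\cap$ co-UP, \emph{Inform. Process. Lett.} 68 (1998), 119--124.

\bibitem{KK} E.~Katz, M.~Kutler, Matroidal mixed Eulerian numbers, arXiv:2305.19095.

\bibitem{KSS} A.~Knutson, M.~Sanchez, M.~Sherman-Bennett, Permutahedra, Lusztig varieties, degenerations, and subdivisions, arXiv:2607.02701.

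\bibitem{LP} T.~Lam, A.~Postnikov, Alcoved polytopes I, \emph{Discrete Comput. Geom.} 38 (2007), 453--478.

\bibitem{LS} M.~Larson, A.~Stapledon, Positivity properties of Schur classes, arXiv:2609.13025.

\bibitem{Liu} G.~Liu, Mixed volumes of hypersimplices, \emph{Electron. J. Combin.} 23(3) (2016).

\bibitem{LMW} G.~Liu, M.~Micha{\l}ek, J.~Weigert, Mixed Eulerian numbers and beyond, arXiv:2502.04980.

\bibitem{MS} D.~Maclagan, B.~Sturmfels, \emph{Introduction to Tropical Geometry}, American Mathematical Society, 2015.

\bibitem{Mur} K.~Murota, \emph{Discrete Convex Analysis}, SIAM, 2003.

\bibitem{NT} P.~Nadeau, V.~Tewari, Remixed Eulerian numbers, arXiv:2208.04128.

\bibitem{Post} A.~Postnikov, Permutohedra, associahedra, and beyond, \emph{Int. Math. Res. Not.} (2009), 1026--1106.

\bibitem{Val} M.~Vall\'ee, Regular dyadic triangulations of delta-matroid polytopes, arXiv:2609.18331.

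\bibitem{Wang} Y.~Wang, Grothendieck weights and $K$-theoretic positivity for matroids, arXiv:2608.09844.

\end{thebibliography}

\end{document}
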